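\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\opt}{\text{\textsc{opt}}}
\newcommand{\alg}{\text{\textsc{alg}}}
\newcommand{\eqdf}{\triangleq}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof for Online Packet Routing\\ in Grids with Bounded Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Even and Medina gave a deterministic $O(\log^{d+4}n)$-competitive algorithm for
routing packets with deadlines in a $d$-dimensional uni-directional grid with $n$
nodes, when the buffer size and the link capacity lie in $[3,\log n]$. We give a
short, self-contained proof of this theorem. It uses only counting, and one argument
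covers every dimension, with or without deadlines. It also gives slightly more: the
ratio is $O(\log^{d+3}n)$ and the range is $[2,\log n]$.

The same tools yield a short proof of their randomized $O(\log n)$ bound for the
line, for buffer size and link capacity in $[1,\log n]$. Our algorithm for the line
uses one random bit, and needs none if the link capacity is at least two.
\end{abstract}

\section{Introduction}
A switch that receives more packets than it can forward or store must discard some of
them, and it must choose without knowing the traffic to come. The competitive network
throughput model of Aiello et al.~\cite{AKOR} measures the cost of this ignorance. Each
of $n$ nodes can store $B$ packets, each link can carry $c$ packets per step, and the
number of packets delivered by an online algorithm is compared with the offline optimum.

When $B$ and $c$ are at least logarithmic, the problem can be solved by admission control
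with exponential weights~\cite{AAP}. The difficult case is that of small buffers and
narrow links. The main theorem of Even and Medina~\cite{EM} gives a deterministic
polylogarithmic competitive ratio for grids in this case. Our purpose is to prove it simply.

\subsection{Previous Work}
All the algorithms discussed here, including ours, are centralized. The dimension $d$ is
a constant, and logarithms are to base $2$.

\paragraph{Lines.}
For $B\ge2$ and $c=1$, randomized algorithms with ratios $O(\log^3n)$ and $O(\log^2n)$
are due to Angelov et al.~\cite{AKK} and to Azar and Zachut~\cite{AZ}, respectively.
Even and Medina obtained a randomized ratio of $O(\log n)$ for $B,c\in[1,\log n]$
\cite[Theorem~29]{EM}. Even, Medina and Patt-Shamir~\cite{EMP} matched it
deterministically for $B,c\in[5,O(\log n)]$. These results assume that there are no deadlines.

\paragraph{Grids.}
The deterministic algorithm of~\cite{EM} allows deadlines and is
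$O(\log^{d+4}n)$-competitive for $B,c\in[3,\log n]$ (Theorems~4 and~10 and Section~5.4
there). In~\cite{EMP} the ratio is improved to $O(\log^dn)$, but without deadlines and
only for $B,c\ge2^{d+1}+1$. That result therefore does not imply the theorem
of~\cite{EM}, and for $d\ge2$ ours does not imply that result. See Table~\ref{tab:results}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Reference & $d$ & Ratio & Type & Requirement & Deadlines\\
\hline\hline
\cite{EM} & any & $O(\log^{d+4}n)$ & det. & $B,c\ge3$ & yes\\
\cite{EMP} & any & $O(\log^{d}n)$ & det. & $B,c\ge2^{d+1}+1$ & no\\
Theorem~\ref{thm:main} & any & $O(\log^{d+3}n)$ & det. & $B,c\ge2$ & yes\\
\hline
\cite{EM}, Theorem~\ref{thm:line} & $1$ & $O(\log n)$ & rand. & $B,c\ge1$ & no\\
Theorem~\ref{thm:line} & $1$ & $O(\log n)$ & det. & $B\ge1$, $c\ge2$ & no\\
\hline
\end{tabular}
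\caption{Competitive ratios for $B,c\le\log n$.}\label{tab:results}
\end{table}

\subsection{Our Results}
\paragraph{The Deterministic Algorithm.}
For $B,c\in[2,\log n]$ we prove a competitive ratio of $O((B+c)\log^{d+2}n)$ for packets
with deadlines (Theorem~\ref{thm:main}). As in~\cite{EM}, the algorithm may drop a packet
after accepting it. This contains the main theorem of~\cite{EM}, and the proof relies on
no outside result. The companion bounds for large capacities and for bufferless grids
follow in a few lines.

\paragraph{The One Dimensional Case.}
For $B,c\in[1,\log n]$ and no deadlines we give a nonpreemptive $O(\log n)$-competitive
algorithm (Theorem~\ref{thm:line}). It is randomized if $c=1$ and deterministic
otherwise. We do not treat the two further ranges of $B$ and $c$ for which randomized
variants are outlined in~\cite[Sections~7.7--7.8]{EM}.

\subsection{Techniques}
\paragraph{Borrowed Ideas.}
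We keep the outline of~\cite{EM}. Routes are viewed as paths in a space-time
grid~\cite{AAF,AZ,RR}, and the grid is cut into tiles of logarithmic side~\cite{KT}.
Exponential weights~\cite{AAP,BN} select a path of tiles for each accepted packet, which
we call its plan. Three routing devices also come from~\cite{EM}: separate units of
capacity for different parts of a route, priority for packets that go straight, and the
earliest-endpoint rule for interval packing~\cite{GLL} on the first segment.

\paragraph{Stopping One Tile Short.}
A turn is easy if the packet may make it anywhere in a tile. It is hard if the destination
or the deadline dictates its position. Our plans end one tile short of the target
\emph{in every coordinate in which they move}. No choice of turning points can then
overshoot the destination or miss the deadline, so every turn is easy, and one
pigeonhole argument shows that it succeeds. This replaces the knock-knee rules, the
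routing of last segments, the case analysis for deadlines, and the separate rules for
$d\ge2$ in~\cite{EM}. The shifted tilings, quadrants and crossbar routing of~\cite{EMP}
are not needed either.

\paragraph{Disjoint Zones.}
The rest of the trip lies in a small cube, which we call the zone of the packet. We accept
only requests with pairwise disjoint zones, so two packets that are finishing their trips
never meet. The cost of this second admission test is added to that of the first, as in
the combining technique of~\cite{KT} used in~\cite{EMP}. A packet can now be lost only on
its first segment, and one charging argument accounts for all losses.

\paragraph{No Fractional Flows.}
Exponential weights need paths of polynomial length. In~\cite{AZ,EM} these come from
fractional flows, and~\cite{EMR} gives an integral version for lines. We simply let the
oldest packets of the optimal routing finish first. All comparisons are then made with one
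fixed family of paths, and no linear program is needed.

\subsection{Organization}
Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:reduction} proves two
lemmas. Section~\ref{sec:det} gives the deterministic algorithm and completes the proof
of the main theorem. Sections~\ref{sec:gen} and~\ref{sec:line} derive the other results.

\section{Problem Definition}\label{sec:problem}
\paragraph{The Network.}
We use the model of~\cite{EM}. The nodes are the $n\ge2$ elements of
$\{1,\dots,n_1\}\times\dots\times\{1,\dots,n_d\}$. There is a link from $v$ to $v+e_i$
whenever both are nodes, where $e_i$ is the $i$th unit vector. Inequalities, minima and
maxima of vectors are taken coordinatewise, and $\one$ is the all-ones vector.

\paragraph{The Input.}
The input is a finite sequence of requests $r=(a,b,t,\delta)$. The request is revealed at
time $t$, when its packet appears at node $a$. The packet should reach node $b\ge a$ by
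time $\delta\le\infty$. We assume $a\ne b$, since otherwise no routing is needed.

\paragraph{The Output.}
In each step, packets at their destinations are removed. Each other packet, new or old, is
forwarded over one link, stored at its node, or deleted. At most $c$ packets may cross a
link and at most $B$ may be stored at a node. A packet deleted on arrival is
\emph{rejected}, and one deleted after being accepted is \emph{dropped}. A
\emph{nonpreemptive} algorithm drops no packets.

\paragraph{The Objective.}
Let $\alg$ and $\opt$ be the sets of requests delivered on time by the algorithm and by a
fixed optimal routing. The algorithm is \emph{$\rho$-competitive} if
$|\opt|\le\rho\,|\alg|$ on every input. For a randomized algorithm the input is fixed in
advance, and $|\alg|$ is replaced by its expectation. Throughout, $A$ is the set of
accepted requests.

\section{Reduction of Packet Routing to Packing}\label{sec:reduction}
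We use the parameters
\[
D\eqdf d+1,\qquad C\eqdf B+dc,\qquad k\eqdf\big\lceil\log(8n^2C/c)\big\rceil .
\]
Note that $k=O(\log n)$ whenever $B/c\le n^{O(1)}$.

\subsection{Space-Time Transformation}
Represent node $v$ at time $t$ by the point $(v_1,\dots,v_d,\,t-\sum_iv_i)\in\ZZ^D$.
The time of a point is then the sum of its coordinates. Forwarding a packet adds one of
$e_1,\dots,e_d$ to its point, and storing it adds $e_D$. So a routing is a family of paths
in the directed grid $\ZZ^D$, where edges in direction $e_D$ have capacity $B$ and all
other edges have capacity $c$.

The \emph{source} of a request $(a,b,t,\delta)$ is the point $s$ representing $a$ at time
$t$. Its \emph{targets} are the points $y\ge s$ representing $b$ at a time at most
$\delta$. Every point $x$ with $s\le x\le y$ represents a node of the network, and every
path from $s$ to $y$ delivers the packet on time.

\subsection{Polynomial Path Lengths}
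\begin{lemma}\label{lem:short}
Each request in $\opt$ can be assigned a path with at most $2^{k-2}$ points from its
source to one of its targets, so that the number of paths on each edge is at most twice
its capacity.
\end{lemma}
\begin{proof}
Take the optimal routing, keep only the packets of $\opt$, and order them by arrival.
Modify the routing as follows. At every time divisible by $n$, select the $c$ oldest
packets still in transit (all of them, if there are fewer), and forward them to their
destinations without storing them. A selected packet arrives within $n-1$ steps, and no
later than it did originally. Thus at most $c$ selected packets are in transit at once.
They use only links, so each edge carries at most twice its capacity.

In the step in which a packet $r$ arrives, the original routing forwards or stores at most
$nC$ packets, including $r$. Hence $r$ is delivered or selected by the
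$\lceil nC/c\rceil$th selection from that step on. Its path has at most
$n\lceil nC/c\rceil+n\le 2n^2C/c\le2^{k-2}$ points.
\end{proof}

We call these paths the \emph{reference paths}. They appear only in the analysis.

\subsection{Online Packing}
The next lemma is the argument of Awerbuch, Azar and Plotkin~\cite{AAP}, in the form we
need. Suppose that each accepted request is assigned a finite set of resources, called its
\emph{plan}. The \emph{load} $\ell(z)$ of a resource $z$ is the number of plans assigned
so far that contain $z$. Loads never decrease, even when packets are dropped. A plan $\pi$
is \emph{light} if $\sum_{z\in\pi}2^{\ell(z)}<2^k$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:pack}
Suppose that every plan is light just before it is assigned.
\begin{enumerate}[(i)]
\item No load ever exceeds $k$.
\item Let $H$ be a set of requests. For each $r\in H$, let $\pi_r$ be a plan of size at
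most $2^{k-1}$ that was heavy when $r$ was considered. If every resource lies in $\pi_r$
for at most $M$ requests $r\in H$, then $|H|\le2M|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each resource in a light plan has load less than $k$, which gives (i). For (ii), let
$\Phi\eqdf\sum_z(2^{\ell(z)}-1)$. Initially $\Phi=0$, and assigning a plan $\pi$ increases
$\Phi$ by $\sum_{z\in\pi}2^{\ell(z)}<2^k$. For the final loads, each $r\in H$ satisfies
$\sum_{z\in\pi_r}(2^{\ell(z)}-1)\ge2^k-2^{k-1}$. Summing over $H$ gives
$2^{k-1}|H|\le M\Phi\le M2^k|A|$.
\end{proof}

\section{The Deterministic Algorithm}\label{sec:det}
\subsection{Preliminaries}
\paragraph{Tiles.}
Let $\tau(x)\eqdf(\lfloor x_1/k\rfloor,\dots,\lfloor x_D/k\rfloor)$. For $z\in\ZZ^D$, the
\emph{tile} $z$ is the cube $\tau^{-1}(z)$. The tiles are our resources. The \emph{block}
of $z$ is the cube of side $2k$ formed by the $2^D$ tiles $z+\{0,1\}^D$.

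\paragraph{Plans.}
A plan for a request with source $s$ is given by a target $y$ and a sequence of tiles
$z_0,\dots,z_m$ such that
\[
z_0=\tau(s),\qquad z_{j+1}-z_j\in\{e_1,\dots,e_D\},\qquad
z_m=\max\{\tau(s),\,\tau(y)-\one\}.
\]
The \emph{zone} of the plan is the block of $z_m$. It contains $y$, because
$z_m\le\tau(y)\le z_m+\one$. The \emph{stop} of the plan is the first tile in which it
changes direction, or $z_m$ if it never does.

\paragraph{Buses.}
An axis-parallel line in $\ZZ^D$ contains exactly one point of each time. We may therefore
regard it as a \emph{bus} that advances by one edge in every step. At each point $D$ buses
meet, one for each direction, and packets can move between them there. Every bus has two
\emph{seats}, numbered $1$ and $2$, each holding at most one packet. Since $B,c\ge2$, the
capacities are respected as long as every traveling packet has a seat.

\subsection{Description of the Algorithm}
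An accepted packet goes through up to three phases. In phase~I it travels straight to its
stop on seat~1. In phase~II it follows the rest of its plan on seat~2. In phase~III it
travels from $z_m$ to its target, again on seat~1. Algorithm~\ref{alg:det} gives the rules;
all ties are broken in a fixed way.

\begin{algorithm}[ht]
\caption{One time step of the deterministic algorithm.}\label{alg:det}
\begin{enumerate}
\item \textbf{Admit.} Consider the new requests one by one. Accept a request if it has a
light plan whose zone is disjoint from the zones of all previously accepted requests, and
assign it such a plan. Otherwise reject it. An accepted packet is in phase~I. If $m\ge1$,
its bus is the one through its source in direction $z_1-z_0$.

\item\label{step:finish} \textbf{Finish.} A packet that has just reached its tile $z_m$
(or starts there) gives up any seat it holds and enters phase~III. A phase~III packet at
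its destination is delivered. Every other phase~III packet, at a point $x$ and with target
$y$, picks a bus through $x$ in a direction $e_i$ with $x_i<y_i$.

\item\label{step:transfer} \textbf{Transfer.} Consider the packets in phases~I and~II one
by one. If a packet is in its tile $z_j$ and the direction of its bus is not
$z_{j+1}-z_j$, it inspects the bus in that direction through its current point. If seat~2
of that bus is vacant, the packet moves to that seat and is now in phase~II. Otherwise it
stays on its bus.

\item\label{step:award} \textbf{Award seat 1.} Seat~1 of each bus is awarded anew. It goes
to the phase~III packet that picked this bus, if there is one. Otherwise it goes to a
phase~I packet of this bus whose stop is nearest, if there is one. All other phase~I
packets of this bus are dropped.

\item \textbf{Advance.} Every packet moves one edge with its bus.
\end{enumerate}
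\end{algorithm}

\subsection{Analysis of the Algorithm}
\begin{theorem}\label{thm:main}
For $B,c\ge2$, Algorithm~\ref{alg:det} is $O((B+c)k^{d+2})$-competitive for packets with
deadlines in a $d$-dimensional uni-directional grid. In particular, it is
$O(\log^{d+3}n)$-competitive for $B,c\in[2,\log n]$.
\end{theorem}

The first two propositions show that the algorithm is well defined and loses packets only
in phase~I. The last two count the dropped and the rejected packets.

\begin{proposition}\label{prop:follow}
In phases~I and~II a packet follows its plan, that is, it can leave $z_j$ only for $z_{j+1}$.
\end{proposition}
\begin{proof}
Consider an earliest violation, by a packet $r$ leaving $z_j$. The first bus of $r$ has
the right direction, so $j\ge1$. Hence $r$ crossed the whole tile on one bus, inspected $k$
distinct parallel buses, and found seat~2 occupied each time. Each occupant was then a
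phase~II packet located in $z_j$, so its plan contains $z_j$. A packet transfers at most
once in a tile, and changes direction when it does, so the $k$ occupants are distinct.
Together with $r$ they give $z_j$ a load of at least $k+1$, contradicting
Lemma~\ref{lem:pack}(i).
\end{proof}

In particular, a packet that is not dropped completes phase~I in its stop.

\begin{proposition}\label{prop:deliver}
The routing is feasible. Every packet that completes phase~I is delivered on time, and it
stays in its zone throughout phase~III.
\end{proposition}
\begin{proof}
Let $x$ be a point visited by a packet, up to and including its first point in $z_m$. We
claim that $x\le y$. If the plan has no step in direction $e_i$, then the packet has not
moved in this direction, and $x_i=s_i\le y_i$. Otherwise $(z_m)_i>\tau(s)_i$, so
$\tau(x)_i\le(z_m)_i=\tau(y)_i-1$, and $x_i<y_i$.

A packet in phase~II always holds a seat and is never dropped. So, by
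Proposition~\ref{prop:follow}, a packet that completes phase~I reaches $z_m$, at some point
$x\le y$. Step~\ref{step:finish} leads it along a path from $x$ to $y$. This path lies in
the zone, which is a cube containing both points. Since zones are disjoint, two phase~III
packets are never at the same point, so each of them gets its seat in
Step~\ref{step:award}. Finally, all packets remain between their sources and targets, and
all traveling packets are seated. The routing is therefore feasible.
\end{proof}

\begin{proposition}\label{prop:drop}
$|A|\le(2^D+1)\,k\,|\alg|$.
\end{proposition}
\begin{proof}
For each delivered packet, mark its stop and the $2^D$ tiles of its zone. By
Lemma~\ref{lem:pack}(i), it suffices to show that the plan of every $r\in A$ contains a
marked tile. If $r$ is delivered, its own stop is marked.

Otherwise $r$ is dropped from its first bus. Watch seat~1 of this bus, starting with the
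award that $r$ lost, until the seat is awarded to a phase~III packet or its holder
completes phase~I. Until then the seat is held by phase~I packets whose stops are not
beyond the stop of $r$, because Step~\ref{step:award} always prefers the nearest stop. No
packet passes its stop in phase~I. So one of the two events does occur, in a tile between
the one where $r$ was dropped and the stop of $r$, inclusive. This tile is in the plan of
$r$. It is either in the zone of the phase~III packet or is the stop of the holder. In both
cases it is marked, by Proposition~\ref{prop:deliver}.
\end{proof}

\begin{proposition}\label{prop:reject}
$|\opt|\le\big(1+(2+3^D)M\big)\,|A|$, where $M\eqdf4C(2k)^D$.
\end{proposition}
\begin{proof}
Let the reference path of $r\in\opt$ run from $s$ to $y$, and let
$z^*\eqdf\max\{\tau(s),\tau(y)-\one\}$. Replace each point $x$ of the path by the tile
$\min\{\tau(x),z^*\}$, and delete repetitions. The resulting sequence goes from $\tau(s)$
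to $z^*$ by unit steps. It is thus a plan $\pi_r$ for $r$, with at most $2^{k-2}$ tiles.

Since $\tau(x)\le\tau(y)\le z^*+\one$, each point $x$ lies in the block of the tile that
replaces it. So if $z\in\pi_r$, then the reference path of $r$ meets the block of $z$. A
block has $(2k)^D$ points, and the edges incident to a point have total capacity $2C$. By
Lemma~\ref{lem:short}, every tile lies in $\pi_r$ for at most $M$ requests $r$.

If $r\in\opt$ was rejected, then either $\pi_r$ was heavy, or its zone met the zone of an
accepted request. By Lemma~\ref{lem:pack}(ii), the first case occurs at most $2M|A|$
times. A given zone meets the blocks of exactly $3^D$ tiles. In the second case $\pi_r$
therefore ends in one of at most $3^D|A|$ tiles, so this case occurs at most $3^DM|A|$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The routing is feasible by Proposition~\ref{prop:deliver}. Moreover,
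\begin{align*}
|\opt|&\le O(Ck^{D})\cdot|A| &&\text{(by Proposition~\ref{prop:reject})}\\
&\le O(Ck^{D+1})\cdot|\alg| &&\text{(by Proposition~\ref{prop:drop}).}
\end{align*}
Here $C=O(B+c)$ and $D+1=d+2$. If $B,c\le\log n$, then $C$ and $k$ are both $O(\log n)$.
\end{proof}

\section{Generalizations}\label{sec:gen}
The following two bounds correspond to Theorems~13 and~11 of~\cite{EM}. Both allow deadlines.

\begin{theorem}[Large capacities]\label{thm:large}
Suppose that $c\ge k$, and that $B\ge k$ or $B=0$. Then there is a deterministic
nonpreemptive $(1+8k)$-competitive algorithm.
\end{theorem}
\begin{proof}
Replace each edge of capacity $u$ by $\lfloor u/k\rfloor$ parallel copies, and take the
copies as resources. A plan is now a path from the source to a target in this multigraph.
Accept a request if it has a light plan, and route it along that plan. The routing is
feasible by Lemma~\ref{lem:pack}(i). Spread the at most $2u$ reference paths on an edge
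evenly over its copies. There are at least $u/(2k)$ copies, so each gets at most $4k$
paths. Lemma~\ref{lem:pack}(ii) gives $|\opt\setminus A|\le8k|A|$.
\end{proof}

\begin{theorem}[Bufferless grids]
For $B=0$ and $c\ge2$ there is a deterministic $O(\log^{d+2}n)$-competitive algorithm.
\end{theorem}
\begin{proof}
Here $k=O(\log n)$, and by Theorem~\ref{thm:large} we may assume $c<k$. No packet changes
its last coordinate, so the instance splits into independent instances on copies of
$\ZZ^d$, with all capacities equal to $c$. Section~\ref{sec:det} applies to each copy with
$d$ in place of $D$, and gives the ratio $O(ck^{d+1})=O(k^{d+2})$.
\end{proof}

\section{A Randomized Algorithm for the One Dimensional Case}\label{sec:line}
In this section $d=1$, there are no deadlines, and $1\le B,c\le\log n\le k$. Direction
$e_1$ is forwarding and direction $e_2$ is storing.

\subsection{Description of the Algorithm}
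\paragraph{Tiles and Seats.}
As in~\cite{EM}, the tiles are now rectangles. Let
$\tau(x)\eqdf(\lfloor x_1/h\rfloor,\lfloor x_2/w\rfloor)$, where $h\eqdf\lceil k/B\rceil$
and $w\eqdf2\lceil k/c\rceil$. Then
\[
k\le hB\le2k\qquad\text{and}\qquad 2k\le wc\le4k .
\]
A forwarding bus has $c$ seats and a storing bus has $B$ seats. Choose $\beta\in\{0,1\}$
uniformly at random. The seats of the forwarding buses with $x_2\equiv\beta\pmod2$ are
\emph{entry seats}. All other seats are \emph{transit seats}.

\paragraph{Plans.}
A request is \emph{near} if $b-a<h$, and \emph{far} otherwise. A near request has the
empty plan, which is always light. A plan for a far request with source $s$ is a path of
tiles that begins with $\tau(s)$, $\tau(s)+e_1$, $\tau(s)+e_1+e_2$ and ends in a tile all
of whose points have $x_1>b$. A plan may extend beyond the network, since the packet
follows it only as far as node $b$.

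\paragraph{One Time Step.}
First remove the packets that have reached their destinations. Next let the far packets
transfer as in Step~\ref{step:transfer} of Algorithm~\ref{alg:det}, with any vacant
transit seat in the role of seat~2. Then consider the new requests one by one. Accept a
request if it has a light plan and the forwarding bus through its source has a vacant
entry seat, and assign it this plan and this seat. Finally, every packet moves one edge
with its bus. A near packet keeps its entry seat until it is delivered.

\subsection{Analysis}
\begin{theorem}\label{thm:line}
For $B,c\in[1,\log n]$ and packets without deadlines, this algorithm is nonpreemptive and
$O(\log n)$-competitive on the uni-directional line. If $c\ge2$, the same holds for a
deterministic variant.
\end{theorem}
\begin{proof}
A packet that crosses a whole tile while trying to transfer inspects either $hB\ge k$ or
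$wc/2\ge k$ transit seats, all on parallel buses. As in Proposition~\ref{prop:follow},
their occupants would be distinct packets whose plans contain this tile, contradicting
Lemma~\ref{lem:pack}(i). So far packets follow their plans, and every accepted packet is
delivered.

Let $\opt_\beta$ be the set of requests in $\opt$ whose source satisfies
$s_2\equiv\beta\pmod2$. Such a request can be rejected for two reasons.

\emph{No vacant seat.} A packet holds an entry seat for at most $2h$ steps: a near packet
is delivered by then, and a far packet is delivered or transfers before it leaves its
second tile. So at most $2h|A|/c$ edges carry $c$ packets in entry seats. A request of
$\opt_\beta$ that finds no seat has its source at the tail of such an edge. At most
$B+c\le2Bc$ requests of $\opt$ share a source. This accounts for at most
$4hB|A|\le8k|A|$ requests.

\emph{No light plan.} In this case the request $r$ is far. Let $\pi_r$ consist of
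$\tau(s)$ and $\tau(s)+e_1$, followed by the tiles of the reference path of $r$, each
shifted by $e_1+e_2$. This is a plan for $r$ with at most $2^{k-2}+2\le2^{k-1}$ tiles. The
reference path of a far request is not confined to one tile, so it crosses the boundary of
every tile that it visits. The edges crossing the boundary of a tile have total capacity
$2(hB+wc)\le12k$. Hence at most $24k$ such paths visit any tile. If $z\in\pi_r$, then the
reference path of $r$ visits $z$, $z-e_1$ or $z-e_1-e_2$. Lemma~\ref{lem:pack}(ii) thus
applies with $M=72k$, and this case accounts for at most $144k|A|$ requests.

Altogether $|\opt_\beta|\le(1+152k)|\alg|$ for both values of $\beta$. Since
$\mathbb{E}|\opt_\beta|=|\opt|/2$, the competitive ratio is $O(k)=O(\log n)$.

If $c\ge2$, omit the random bit. Instead, give every forwarding bus
$\lfloor c/2\rfloor\ge c/3$ entry seats and $\lceil c/2\rceil$ transit seats. The argument
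above then holds with $\opt$ in place of $\opt_\beta$, and with $24k$ in place of $8k$ in
the first case.
\end{proof}

\section{Open Problems}
Our arguments leave two questions unanswered.
\begin{enumerate}[(i)]
\item Is there a deterministic algorithm with a polylogarithmic competitive ratio for $B=c=1$?
\item Can the ratio $O(\log n)$ be achieved for constant $B$ and $c$ when packets have
deadlines, or when $d\ge2$?
\end{enumerate}

\begin{thebibliography}{AKOR03}

\bibitem[AAF96]{AAF} B.~Awerbuch, Y.~Azar, and A.~Fiat.
Packet routing via min-cost circuit routing. In \emph{ISTCS}, 1996.

\bibitem[AAP93]{AAP} B.~Awerbuch, Y.~Azar, and S.~Plotkin.
Throughput-competitive on-line routing. In \emph{FOCS}, 1993.

\bibitem[AKK09]{AKK} S.~Angelov, S.~Khanna, and K.~Kunal.
The network as a storage device: dynamic routing with bounded buffers.
\emph{Algorithmica}, 55(1), 2009.

\bibitem[AKOR03]{AKOR} W.~Aiello, E.~Kushilevitz, R.~Ostrovsky, and A.~Ros\'en.
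Dynamic routing on networks with fixed-size buffers. In \emph{SODA}, 2003.

\bibitem[AZ05]{AZ} Y.~Azar and R.~Zachut.
Packet routing and information gathering in lines, rings and trees. In \emph{ESA}, 2005.

\bibitem[BN06]{BN} N.~Buchbinder and J.~Naor.
Improved bounds for online routing and packing via a primal-dual approach.
In \emph{FOCS}, 2006.

\bibitem[EM14]{EM} G.~Even and M.~Medina.
Online packet-routing in grids with bounded buffers. arXiv:1407.4498, 2014.
Preliminary versions in \emph{ICALP} 2010 and \emph{SPAA} 2011.

\bibitem[EMP15]{EMP} G.~Even, M.~Medina, and B.~Patt-Shamir.
Better deterministic online packet routing on grids. In \emph{SPAA}, 2015.
arXiv:1501.06140.

\bibitem[EMR16]{EMR} G.~Even, M.~Medina, and A.~Ros\'en.
A constant approximation algorithm for scheduling packets on line networks.
In \emph{ESA}, 2016. arXiv:1602.06174.

\bibitem[GLL82]{GLL} U.~I. Gupta, D.~T. Lee, and J.~Y.-T. Leung.
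Efficient algorithms for interval graphs and circular-arc graphs.
\emph{Networks}, 12(4), 1982.

\bibitem[KT95]{KT} J.~Kleinberg and \'E.~Tardos.
Disjoint paths in densely embedded graphs. In \emph{FOCS}, 1995.

\bibitem[RR09]{RR} H.~R\"acke and A.~Ros\'en.
Approximation algorithms for time-constrained scheduling on line networks.
In \emph{SPAA}, 2009.

\end{thebibliography}
\end{document}
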